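\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\la}{\lambda}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Diff}{Diff}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the analytic index]{A short construction of the
analytic index for proper Lie groupoid actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paterson showed that an elliptic family with compact fibers, invariant under a
proper cocompact Lie groupoid $G$, has an analytic index in
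$K_0(C^*_{red}(G))$. We give a short proof. The Hilbert module is realized as a
space of operators, as in work of Connes and Meyer, and the Fredholm property
is read off from one inequality, proved by extracting a convergent subsequence.
No parametrix for the family and no description of the compact operators on the
module is needed.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a short proof of the following theorem of Paterson
(\cite[Theorem 1.1]{P1}).

\begin{theorem}\label{main}
Let $G$ be a Lie groupoid whose action on its unit space $G^0$ is proper and
$G$-compact. Let $X$ be a $G$-manifold that is a fiber bundle over $G^0$, with
fiber a compact smooth manifold $Z$ and structure group $\Diff(Z)$. Let
$D=\{D^u\}$ be an invariant, continuous family of elliptic pseudodifferential
operators along the fibers $X^u$, from sections of a smooth $G$-vector bundle
$\tilde E$ to sections of a smooth $G$-vector bundle $\tilde F$. Then $D$
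determines a Kasparov $(\C,C^*_{red}(G))$-module, and the class of this module
in $K_0(C^*_{red}(G))$ is the analytic index of $D$.
\end{theorem}

The theorem belongs to a program of Connes (\cite[p.~151]{Cbook}) for treating
many index theorems at once by means of groupoids. Its content is that $D$ acts
as a Fredholm operator between Hilbert modules over $C^*_{red}(G)$.

The proof in \cite{P1} adapts the equivariant K-theory of Phillips (\cite{Ph}),
and has two main steps. First a parametrix for the whole family is constructed
and made invariant by averaging. Then $G$-partitions of unity are used to
identify the invariant compact families with the compact operators on the
module. Paterson's later paper \cite{P2} covers general proper cocompact
actions, which we do not treat. It develops a calculus of continuous families,
and averages a non-equivariant Kasparov module against a cut-off function.
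A third route is to make $D$ into a cycle for Le Gall's equivariant KK-theory
(\cite{LG}) and then apply Tu's Green--Julg theorem
(\cite[Proposition 6.25]{Tu}), or the Fredholm pictures of equivariant K-theory
in \cite[Theorem 3.14]{TXL} and \cite{EM}. There the passage from families to
modules is contained in the general theorem invoked.

We replace both steps by an inequality. Let $S$ be the self-adjoint family with
off-diagonal entries $D$ and $D^*$. Each compactly supported section $e$ gives
an element $\hat e$ of the module, and we show that, for finitely many suitable
sections,
\begin{equation}\label{key}
S^2+\hat e_1\hat e_1^{\,*}+\dots+\hat e_n\hat e_n^{\,*}\ \geq\ \frac1n .
\end{equation}
The added terms are rank one operators on the module, so they are compact by
definition, and $S$ is invertible modulo compact operators. Since the elements
of the module are themselves families of operators, the module axioms and the
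boundedness of $S$ come for free, and \eqref{key} can be checked on vectors in
the fibers. We work with Sobolev spaces, so no reduction to order $0$ is needed
either. The only input from elliptic theory is the classical,
non-equivariant theory on the fixed compact manifold $Z$, stated in \S4.

Several ideas are borrowed. The operators $\hat e$ go back to Connes
(\cite{Cint,Csurvey}), and Proposition~\ref{module} is a groupoid form of
identities that underlie Meyer's concrete Hilbert modules
(\cite[\S\S4--5]{Me}). Adding finitely many sections to an elliptic family is
the device of Atiyah and Singer (\cite[Proposition 2.2]{AS4}), and \eqref{key}
is an equivariant, two-sided form of it. Averaging an inner product, and proving
an a priori estimate by contradiction, are standard. What is contributed here is
the observation that these suffice for the whole theorem.

Section 2 fixes notation for groupoids, and Section 3 supplies invariant inner
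products. Section 4 extracts the one consequence of ellipticity that we use.
Section 5 builds the module, proves \eqref{key} and the theorem, and checks that
the class obtained is the one defined in \cite{P1}.

\section{Preliminaries on groupoids}

As in \cite{P1}, the groupoid $G$ is Hausdorff and second countable. Its range
and source maps are $r$ and $s$, and $G^u=r^{-1}(u)$. We fix a smooth left Haar
system $\{\la^u\}$. Thus $\la^u$ has support $G^u$, the function
$u\mapsto\int a\,d\la^u$ belongs to $C_c(G^0)$ for $a\in C_c(G)$, and left
translation by $g$ carries $\la^{s(g)}$ to $\la^{r(g)}$.

Properness says that $r^{-1}(C)\cap s^{-1}(C')$ is compact whenever
$C,C'\subset G^0$ are compact. The quotient map from $G^0$ onto the compact
orbit space is open, because $r$ is open. So there is a compact set
$B\subset G^0$ that meets every orbit, and we fix one. In particular,
\begin{equation}\label{bounded}
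\text{a locally bounded function on $G^0$, constant on orbits, is bounded.}
\end{equation}

\begin{lemma}\label{cont}
Let $U\subset G^0$ be open, $C\subset G^0$ compact, and $V$ a Banach space. If
$\varphi:r^{-1}(U)\to V$ is continuous and vanishes off $s^{-1}(C)$, then
$u\mapsto\int\varphi\,d\la^u$ is continuous on $U$.
\end{lemma}

\begin{proof}
Multiply $\varphi$ by $\psi\circ r$, where $\psi\in C_c(U)$ equals $1$ near a
given point. By properness we may then assume that $\varphi\in C_c(G,V)$. Such a
function is a uniform limit of finite sums $\sum a_iv_i$, with $v_i\in V$ and
with all the $a_i\in C_c(G)$ supported in one compact set. The $\la^u$-measure of
that set is bounded in $u$, so the integrals converge uniformly.
\end{proof}

For $a\in C_c(G)$, let $\rho(a)^u$ be the operator on $L^2(G^u,\la^u)$ given by
\[
(\rho(a)^u\phi)(g)=\int a(g^{-1}h)\phi(h)\,d\la^u(h).
\]
Inversion in $G$ turns this into the usual regular representation, by left
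convolution on $s^{-1}(u)$ (\cite{Re}). So $A=C^*_{red}(G)$ is the closure of
$\rho(C_c(G))$ in the $C^*$-algebra of all bounded families of operators on the
spaces $L^2(G^u,\la^u)$, with the supremum norm.

\section{$G$-bundles of Hilbert spaces}

Let $H$ be a separable Hilbert space. We write $(\cdot,\cdot)$ for its inner
product and $\dagger$ for the corresponding adjoint. Inner products are linear
in the second variable. By the uniform boundedness principle, a strongly
continuous family of operators over a locally compact space is locally bounded.
Hence such a family is jointly continuous in the parameter and the vector, and
products of such families are strongly continuous.

\begin{definition}
A \emph{$G$-bundle} $\HH$ with fiber $H$ consists of vector spaces $\HH^u$
$(u\in G^0)$, linear isomorphisms $L_g:\HH^{s(g)}\to\HH^{r(g)}$ with
$L_gL_h=L_{gh}$, and a set of charts. A \emph{chart} is a family of linear
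isomorphisms $\tau^u:\HH^u\to H$, defined for $u$ in an open set, and these open
sets cover $G^0$. For any charts $\sigma,\tau$, the operator
$\sigma^{r(g)}L_g(\tau^{s(g)})^{-1}$ must be bounded, and it and its adjoint must
be strongly continuous in $g$ where defined.

Inner products $\ip{\cdot}{\cdot}$ on the spaces $\HH^u$ are \emph{admissible}
if every $L_g$ is unitary and, in each chart, $\ip\xi\eta=(\xi,Q^u\eta)$, where
$Q^u$ is bounded and invertible and both $Q^u$ and $(Q^u)^{-1}$ are strongly
continuous in $u$.
\end{definition}

Taking $g$ to be a unit shows that the charts define a topology on the union of
the $\HH^u$. The action and any admissible inner product are continuous. An
admissible norm is locally uniformly equivalent to the norm in a chart.

\begin{proposition}\label{metric}
Every $G$-bundle has admissible inner products.
\end{proposition}

\begin{proof}
Choose finitely many charts $\tau_i$ and functions $\chi_i\geq0$ in $C_c(G^0)$,
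with $\chi_i$ supported in the domain of $\tau_i$ and $\sum\chi_i>0$ on $B$. For
$\xi,\eta\in\HH^u$ put
\[
\ip\xi\eta=\sum_i\int\chi_i(s(g))\,
\bigl(\tau_i^{s(g)}L_g^{-1}\xi,\ \tau_i^{s(g)}L_g^{-1}\eta\bigr)\,d\la^u(g).
\]
The action preserves these forms, by left invariance of the Haar system. In a
chart $\tau$, with $M_i(g)=\tau_i^{s(g)}L_g^{-1}(\tau^{r(g)})^{-1}$, we have
\[
Q^u\xi=\sum_i\int\chi_i(s(g))\,M_i(g)^\dagger M_i(g)\xi\,d\la^u(g),
\]
which is continuous in $u$ by Lemma~\ref{cont}. Let $u$ range over a compact
subset $C$ of the domain of $\tau$. On the compact set
$r^{-1}(C)\cap s^{-1}(\supp\chi_i)$, the norms of $M_i(g)^{\pm1}$ are bounded by
some $b$. So $b^{-2}w(u)\leq Q^u\leq b^2w(u)$, where
$w(u)=\sum_i\int\chi_i\circ s\,d\la^u$. The function $w$ is continuous, and it is
positive because $B$ meets every orbit. Hence $(Q^u)^{-1}$ exists and is locally
bounded. Its strong continuity follows from
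$(Q^v)^{-1}-(Q^u)^{-1}=(Q^v)^{-1}(Q^u-Q^v)(Q^u)^{-1}$.
\end{proof}

From now on, norms and adjoints $*$ on the fibers refer to admissible inner
products. Let $\Gamma_c(\HH)$ be the space of continuous sections with compact
support. By a \emph{morphism} we mean a family $T=\{T^u\}$ of bounded operators
on the fibers that is strongly continuous in charts and satisfies
$L_gT^{s(g)}=T^{r(g)}L_g$. A morphism maps $\Gamma_c(\HH)$ into itself, and
$\sup_u\|T^u\|<\infty$ by \eqref{bounded}.

The sections supported in a given compact set form a separable space in the
supremum norm, since charts embed it in a finite product of spaces $C(C',H)$ with
$C'$ compact and metrizable. Exhausting $G^0$ by countably many compact sets, we
obtain a \emph{dense sequence} $e_1,e_2,\dots$ in $\Gamma_c(\HH)$: every section
in $\Gamma_c(\HH)$ is a uniform limit of $e_i$'s supported in one compact set.
Every vector is a value of such a section, so the $e_i(u)$ are dense in $\HH^u$
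for each $u$.

\section{Elliptic families on $G$-manifolds}

Let $m\in\R$ be the order of $D$. The hypotheses of Theorem~\ref{main} have the
following local meaning (\cite[\S1]{AS4}, \cite[\S4]{P1}). Over small open sets
$U\subset G^0$, the triple $(X,\tilde E,\tilde F)$ is identified with
$U\times(Z,E,F)$, where $E,F$ are smooth vector bundles on $Z$. In these
trivializations, $g\in G$ acts by bundle diffeomorphisms of $E$ and $F$ that
depend continuously on $g$ in the $C^\infty$ topology. The map $u\mapsto D^u$ is
continuous into the Fr\'echet space $\Psi^m(Z;E,F)$ of pseudodifferential
operators of order $m$. Invariance means that $L_gD^{s(g)}=D^{r(g)}L_g$, where
$(L_g\xi)(x)=g\,\xi(g^{-1}x)$.

We use two classical facts about the Sobolev spaces $H^t$, $t\in\R$, of the
compact manifold $Z$ (\cite[\S\S5--6]{AS1}, \cite[\S\S1--2]{AS4},
\cite[\S\S7--8]{Sh}).
\begin{enumerate}
\item[(A)] The dual of $H^t(Z,E)$ is $H^{-t}(Z,E^*\otimes\Omega)$, where $\Omega$
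is the density bundle. Bundle diffeomorphisms act on $H^t(Z,E)$ by bounded
operators, with norms locally bounded in the $C^\infty$ topology. (The bound is
the chain rule for integers $t\geq0$, and follows for other $t$ by interpolation
and duality.)
\item[(B)] Extension by continuity is a continuous map from $\Psi^m(Z;E,F)$ to
the bounded operators $H^t(Z,E)\to H^{t-m}(Z,F)$ with the norm topology. It takes
elliptic operators to Fredholm operators.
\end{enumerate}

Put $\HH_0^u=H^0(X^u,\tilde E)$ and $\HH_1^u=H^{-m}(X^u,\tilde F)$, with the
charts given by the trivializations. These are $G$-bundles. Indeed, in charts
$g\mapsto L_g\xi$ is continuous for smooth $\xi$, and so for all $\xi$ by density
and (A). The transpose of $L_g$ is the action of the inverse diffeomorphism on the
dual Sobolev space, so the same argument gives strong continuity of the adjoint.

Choose admissible inner products on $\HH_0$ and $\HH_1$, given in charts by $Q_0$
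and $Q_1$. On the orthogonal sum $\HH=\HH_0\oplus\HH_1$ define
\[
S^u=\begin{pmatrix}0&(D^u)^*\\ D^u&0\end{pmatrix}.
\]

\begin{proposition}\label{elliptic}
The family $S$ is a self-adjoint morphism. If $u_n\to u$ in $G^0$, and
$\xi_n\in\HH^{u_n}$ are unit vectors with $\|S^{u_n}\xi_n\|\to0$, then a
subsequence of $(\xi_n)$ converges to a unit vector of $\HH^u$.
\end{proposition}

\begin{proof}
In a chart, $D^v$ is norm continuous in $v$ by (B), and
$(D^v)^*=(Q_0^v)^{-1}(D^v)^\dagger Q_1^v$ is strongly continuous. The family
$D^*$ is invariant because $D$ is invariant and the $L_g$ are unitary. So $S$ is
a morphism.

Write $\xi_n=(\alpha_n,\beta_n)$ in a chart around $u$, and put
$\gamma_n=Q_1^{u_n}\beta_n$. The sequences $\alpha_n,\gamma_n$ are bounded, with
$D^{u_n}\alpha_n\to0$ and $(D^{u_n})^\dagger\gamma_n\to0$. By norm continuity,
$D^u\alpha_n\to0$ and $(D^u)^\dagger\gamma_n\to0$. The operators $D^u$ and
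$(D^u)^\dagger$ are Fredholm, so each is bounded below on the orthogonal
complement of its finite-dimensional kernel. Hence $\alpha_n$ and $\gamma_n$
converge along a subsequence, and so does $\beta_n=(Q_1^{u_n})^{-1}\gamma_n$. The
limit is a unit vector because the norm is continuous on $\HH$.
\end{proof}

\section{Construction of the analytic index}

For $e\in\Gamma_c(\HH)$, we abbreviate $L_g(e(s(g)))$ to $L_ge$. By properness,
$g\mapsto L_ge$ belongs to $C_c(G^u,\HH^u)$. Define
$\hat e^u:L^2(G^u,\la^u)\to\HH^u$ by
\[
\hat e^u\phi=\int\phi(g)\,L_ge\,d\la^u(g),
\qquad\text{so that}\qquad
\bigl((\hat e^u)^*\xi\bigr)(g)=\ip{L_ge}{\xi}.
\]
If $\chi\in C_c(G^0)$ is nonnegative and equals $1$ on $\supp e$, the
Cauchy--Schwarz inequality gives
\begin{equation}\label{norm}
\|\hat e^u\|^2\leq\|e\|_\infty^2\int\chi\circ s\,d\la^u .
\end{equation}
The integral is continuous in $u$ and constant on orbits. So
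$\hat e=\{\hat e^u\}$ is a bounded family, by \eqref{bounded}. Products and
adjoints of families are taken fiber by fiber, and we often omit the superscript
$u$.

For $e,f\in\Gamma_c(\HH)$ and $a\in C_c(G)$, put
\begin{equation}\label{ops}
\ip ef_G(g)=\ip{e(r(g))}{L_gf},\qquad
(ea)(u)=\int a(g^{-1})\,L_ge\,d\la^u(g).
\end{equation}
Then $\ip ef_G\in C_c(G)$ by properness. The section $ea$ is continuous by
Lemma~\ref{cont} and is supported in $s(\supp a)$, so $ea\in\Gamma_c(\HH)$.

\begin{proposition}\label{module}
For $e,f\in\Gamma_c(\HH)$, $a\in C_c(G)$ and any morphism $T$,
\[
\hat e^{\,*}\hat f=\rho(\ip ef_G),\qquad
\hat e\,\rho(a)=\widehat{ea},\qquad
T\hat e=\widehat{Te}.
\]
\end{proposition}

\begin{proof}
The operator $\hat e^{\,*}\hat f$ has kernel
$\ip{L_ge}{L_hf}=\ip ef_G(g^{-1}h)$. The second identity follows from Fubini's
theorem, since the substitution $g=hk$ gives
$\int a(g^{-1}h)L_ge\,d\la^u(g)=L_h(ea)$ for $h\in G^u$. The third follows from
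$TL_ge=L_g(Te)$.
\end{proof}

Let $\MM$ be the closure of $\{\hat e:e\in\Gamma_c(\HH)\}$ in the Banach space of
bounded families of operators $L^2(G^u,\la^u)\to\HH^u$. By
Proposition~\ref{module}, $\MM^*\MM\subset A$ and $\MM A\subset\MM$. So $\MM$ is a
Hilbert $A$-module with inner product $x^*y$: the axioms, including positivity
and $\|x^*x\|=\|x\|^2$, hold for arbitrary operators between Hilbert spaces. The
module is separable by \eqref{norm} and the existence of a dense sequence. The
splitting $\HH_0\oplus\HH_1$ gives it a grading $\MM_0\oplus\MM_1$.

A self-adjoint morphism $T$ acts on $\MM$ by composition, as a bounded
self-adjoint operator, since $(Tx)^*y=x^*(Ty)$. The rank one operator
$\theta_{x,y}$ on $\MM$ is composition with the family $xy^*$.

The next proposition is the main step.

\begin{proposition}\label{estimate}
Let $(e_i)$ be a dense sequence in $\Gamma_c(\HH)$. Then there is an $n$ such
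that \eqref{key} holds on every fiber $\HH^u$.
\end{proposition}

\begin{proof}
Suppose not. Then for each $n$ there is a unit vector $\xi_n\in\HH^{u_n}$ with
\begin{equation}\label{small}
\|S\xi_n\|^2+\sum_{i\leq n}\|\hat e_i^{\,*}\xi_n\|^2<\frac1n .
\end{equation}
For $\xi\in\HH^u$, neither $\|S\xi\|$ nor
$\|\hat e_i^{\,*}\xi\|^2=\int|\ip{L_ge_i}{\xi}|^2\,d\la^u(g)$ changes when $\xi$ is
replaced by a translate $L_h\xi$. So we may take every $u_n$ in the compact set
$B$. Pass to a subsequence along which $u_n\to u$ and, by
Proposition~\ref{elliptic}, $\xi_n$ converges to a unit vector $\xi\in\HH^u$.

Choose $f\in\Gamma_c(\HH)$ with $f(u)=\xi$. Then $\|f(u_n)-\xi_n\|\to0$. Fix $i$.
Since $\hat e_i$ is a bounded family, \eqref{small} gives
\[
\int|\ip f{e_i}_G|^2\,d\la^{u_n}=\|\hat e_i^{\,*}f(u_n)\|^2\longrightarrow0 .
\]
As $\ip f{e_i}_G\in C_c(G)$, the left side tends to
$\int|\ip f{e_i}_G|^2\,d\la^u$. So $\ip f{e_i}_G$ vanishes on the support $G^u$ of
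$\la^u$. Its value at the unit $u$ is $\ip\xi{e_i(u)}$. Thus the unit vector $\xi$
is orthogonal to the dense set $\{e_i(u)\}$, which is impossible.
\end{proof}

Recall that a countably generated graded Hilbert $A$-module, together with an odd
self-adjoint operator $W$ such that $W^2-1$ is compact, is a Kasparov
$(\C,A)$-module. Its class in $KK(\C,A)=K_0(A)$ is unchanged by unitary
equivalence, compact perturbation and norm continuous homotopy of $W$
(\cite[\S17]{Bl}). Recall also that an adjointable operator $T$ on a Hilbert module
is positive if and only if $\ip x{Tx}\geq0$ for all $x$ (\cite[Lemma 4.1]{La}).

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{The Kasparov module.} Take $n$ as in Proposition~\ref{estimate}, and let
$K=\sum_{i\leq n}\theta_{\hat e_i,\hat e_i}$. Multiplying \eqref{key} by $x^*$ on the
left and by $x\in\MM$ on the right shows that $S^2+K\geq1/n$ as operators on $\MM$.
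So $\pi(S)^2\geq1/n$, where $\pi$ is the quotient map modulo the compact operators
on $\MM$. Put
\[
W=\kappa_n(S),\qquad \kappa_n(t)=\frac{t}{\max(|t|,n^{-1/2})} .
\]
Then $W$ is odd and self-adjoint, and $\pi(W)=\pi(S)|\pi(S)|^{-1}$ has square $1$.
Hence $(\MM,W)$ is a Kasparov $(\C,A)$-module.

\emph{Independence of choices.} A change of $(e_i)$ or $n$ leaves $\pi(W)$ fixed. A
second choice of admissible inner products has the form $\ip\xi{R\eta}$, where
$R=Q^{-1}Q'$ in charts. Both $R$ and $R^{-1}$ are positive morphisms that preserve
the grading. So the new module is $\MM$ with the inner product $x^*Ry$, and the
square root of $R$, taken among the operators on $\MM$, is a unitary from the new
module onto the old. It carries $D:\MM_0\to\MM_1$ to $D_1$, where
$D_t=R^{t/2}DR^{-t/2}$ for $0\leq t\leq1$. Each $D_t$ is invertible modulo compact
operators, because $D$ is. The odd self-adjoint operators $S_t$ with lower left
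entry $D_t$ form a norm continuous path, so one $n$ gives $\pi(S_t)^2\geq1/n$ for
all $t$. Then $\kappa_n(S_t)$ is a homotopy, and the two classes agree.

\emph{Agreement with the analytic index of \cite{P1}.} First let $m=0$. The
definition in \cite[\S5]{P1}, written out there for $\tilde E=\tilde F$, starts from
the $L^2$ inner products of invariant metrics and measures. These are admissible,
since $Q^u$ is then multiplication by a positive definite bundle endomorphism that
is continuous on $U\times Z$. The compactly supported sections are completed with
respect to the operations \eqref{ops}.\footnote{The first formula is printed in
\cite{P1} with a complex conjugate, and the resulting pairing is used there as
linear in the second variable, as ours is.} The analytic index is the class of
$\left(\begin{smallmatrix}0&c^*\\ c&0\end{smallmatrix}\right)$ on the completion,
where $c$ is any lift of $\pi(D)\pi(D^*D)^{-1/2}$. By Proposition~\ref{module}, the
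map $e\mapsto\hat e$ identifies the completion with $\MM$ and respects the action of
$D$. The lower left entry of $W$ is such a lift $c$, so the class of $(\MM,W)$ is the
analytic index.

For general $m$, the index is defined in \cite[\S4]{P1} to be that of $\Lambda D$.
Here $\Lambda$ is an invariant, continuous family of invertible elliptic operators
of order $-m$ on $\tilde F$, namely a power of $1+\nabla^*\nabla$. By (B), any such
$\Lambda$ is, in charts, a norm continuous family of isomorphisms $H^{-m}\to L^2$.
So $\ip{\Lambda\xi}{\Lambda\eta}_{L^2}$ is an admissible inner product on $\HH_1$.
With this choice, $1\oplus\Lambda$ is a unitary that carries the pair $(\MM,S)$ built
from $D$ to the pair built from $\Lambda D$. The case $m=0$ now applies.
\end{proof}

\end{document}
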